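\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\ddc}{dd^c}
\newcommand{\dV}{\,dV}
\newcommand{\eps}{\varepsilon}
\title[Moser--Trudinger inequalities and Gram determinants]{Moser--Trudinger inequalities and Gram determinants of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Moser--Trudinger inequality at the critical coefficient for the complex Monge--Amp\`ere energy, a recent theorem of Deng, Wang, Wang and Zhou. The proof estimates the Gram determinant of the monomials on a sublevel set, from below by the volume of the set and from above by the Monge--Amp\`ere masses of the larger sublevel sets. The resulting volume bound is an equality for radial functions and reduces the theorem to Moser's one-dimensional lemma. No Monge--Amp\`ere equation is solved, and no pluripotential theory is needed. The same bound gives the sharp logarithmic inequality and the volume--capacity inequality with the best prefactor.
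\end{abstract}
\maketitle

\section{Introduction}

At the limiting exponent of the Sobolev embedding, a bound on the energy of a function forces an exponential of the function to be integrable. For $W_0^{1,n}(\Omega)$, $\Omega\Subset\R^n$, this was found by Trudinger \cite{Tr67}. Moser \cite{M71} determined the largest coefficient in the exponent and showed that it is itself admissible. His proof has two steps: symmetrization reduces the problem to radial functions, and a lemma on the half-line treats these. A counterpart for real Hessian energies is due to Tian and Wang \cite{TiW10}.

In several complex variables the natural energy comes from the Monge--Amp\`ere operator. For a bounded strictly pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary, write $\mathcal H_0(\Omega)$ for the set of plurisubharmonic functions in $C^\infty(\overline\Omega)$ that vanish on $\partial\Omega$. With $\ddc=i\partial\bar\partial$, put
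\[
 \E(u)=\frac1{n+1}\int_\Omega(-u)(\ddc u)^n,\qquad
 \|u\|_{\mathcal H_0(\Omega)}=\E(u)^{\frac1{n+1}},\qquad
 \alpha_n=\frac{2\pi n}{(n+1)^{1/n}}.
\]
Berman and Berndtsson proved the corresponding exponential inequality for every coefficient below $\alpha_n$ \cite{BB22}. They reached $\alpha_n$ for $S^1$-invariant functions on the ball \cite{BB14}. A PDE proof without the best coefficient is given in \cite{WWZ20}. The obstacle in general is Moser's first step, since Schwarz symmetrization can destroy plurisubharmonicity.

\subsection{Sharp Moser--Trudinger inequalities}
The critical case was settled by Deng, Wang, Wang and Zhou \cite[Theorem~1.1]{DWWZ26}. Our purpose is to give a simpler proof of their theorem, which we state with an explicit constant.

\begin{theorem}\label{thm:MT}
Suppose that $\Omega\Subset B_R(a)\subset\C^n$ is strictly pseudoconvex with smooth boundary. If $0\ne u\in\mathcal H_0(\Omega)$, then
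\begin{equation}\label{eq:MT}
 \int_\Omega\exp\left[\alpha_n
 \left(\frac{-u}{\|u\|_{\mathcal H_0(\Omega)}}\right)^{\frac{n+1}n}\right]dV
 \le 2^{n+3}|B_R|.
\end{equation}
If $\alpha_n$ is replaced by a larger number, the integrals are unbounded.
\end{theorem}

The proof in \cite{DWWZ26} first classifies the solutions of the Monge--Amp\`ere mean field equation on the ball. Together with a regularity theorem and the variational existence theorem of \cite{BB22}, this gives a sharp logarithmic inequality. A volume--capacity estimate, an inequality for the capacities of nested sets, Moser's lemma and a domain monotonicity theorem then lead to \eqref{eq:MT}. Chen and Ma \cite{CM26} also classified the smooth solutions and deduced the logarithmic inequality. We neither use nor reprove the classification.

\subsection{Sublevel sets and volume--capacity inequalities}
Our substitute for symmetrization is the following estimate, in the spirit of Talenti's comparison theorem \cite{Ta76}.

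\begin{theorem}\label{thm:sublevel}
Let $\Omega\subset B_R(a)$ be a domain, and let $0\ne u\in\PSH(\Omega)\cap C^2(\Omega)$ tend to zero at $\partial\Omega$. Set
\[
 T=\max_\Omega(-u),\qquad E_s=\{u<-s\},\qquad m(s)=\int_{E_s}(\ddc u)^n .
\]
Then, for $0<t<T$,
\begin{equation}\label{eq:sublevel}
 |E_t|\le|B_R|\exp\left(-2\pi n\int_0^t m(s)^{-\frac1n}\,ds\right).
\end{equation}
\end{theorem}

For $u=f(\log|z|)$ on the unit ball $B$, the mass enclosed by the sphere of radius $r$ is $(\pi f'(\log r))^n$, so \eqref{eq:sublevel} is an equality.

Theorem~\ref{thm:sublevel} has two further consequences, which are not needed for Theorem~\ref{thm:MT}. They involve Cegrell's classes $\E^1$ and $\mathcal F$ of finite energy and finite mass \cite{C98,C04}, and the relative capacity of Bedford and Taylor \cite{BT82}.

\begin{corollary}\label{cor:main}
Let $\Omega\subset B_R(a)$ be a hyperconvex domain. For $u\in\E^1(\Omega)$,
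\begin{equation}\label{eq:log}
 \log\left(\frac1{|B_R|}\int_\Omega e^{-u}\dV\right)
 \le\frac{\E(u)}{[2\pi(n+1)]^n}+\sum_{j=1}^n\frac1j .
\end{equation}
For $u\in\mathcal F(\Omega)$ of total mass $M>0$, for $t>0$, and for compact $K\subset\Omega$,
\begin{equation}\label{eq:cap}
 |\{u<-t\}|\le|B_R|\exp\left(-\frac{2\pi nt}{M^{1/n}}\right),\qquad
 |K|\le|B_R|\exp\left(-\frac{2\pi n}{\Capa(K,\Omega)^{1/n}}\right).
\end{equation}
\end{corollary}

On the ball, \eqref{eq:log} is the logarithmic inequality of \cite{CM26,DWWZ26}. The estimates \eqref{eq:cap} were proved with an extra polynomial factor in \cite{ACKPZ09}, and with the extra factor $\exp(\sum_{j\le n}1/j)$ in \cite{DWWZ26}. In the form above they are equalities when $\Omega=B_R(a)=B$, $u=\log|z|$ and $K=\overline{B_r}$.

\subsection{Gram determinants and proof strategy}
For a nonempty open set $K\subset B$, let
\[
 G_k(K)=\det\left(\int_K z^\mu\bar z^{\nu}\dV\right)_{|\mu|,|\nu|\le k}.
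\]
This is a determinant of size $N_k=\binom{n+k}{n}$. Define
\begin{equation}\label{eq:delta}
 \delta(K)=\liminf_{k\to\infty}\frac{n+1}{kN_k}\log\frac{G_k(K)}{G_k(B)}.
\end{equation}
One may think of $\delta$ as a normalized logarithm of the transfinite diameter, but we use only the definition. Theorem~\ref{thm:sublevel} follows from the two inequalities
\[
 \log\frac{|K|}{|B|}\le\delta(K),\qquad
 \delta(E_t)\le\delta(E_s)-2\pi n\,\frac{t-s}{m(s)^{1/n}}\quad(s<t).
\]
The first comes from Gram--Schmidt orthogonalization and two classical inequalities, due to P\'olya and to Pr\'ekopa and Leindler. The second comes from the sub-mean value property. The second inequality can be summed over successive levels and holds on any domain, so neither nested capacities nor domain monotonicity is required.

\smallskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} collects the classical tools. The two inequalities for $\delta$ are proved in Sections~\ref{sec:volume} and~\ref{sec:levels}, and the latter ends with the proof of Theorem~\ref{thm:sublevel}. Theorem~\ref{thm:MT} is proved in Section~\ref{sec:MT}, and Corollary~\ref{cor:main} in Section~\ref{sec:cor}.

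\section*{Attribution and AI disclosure}

The individual devices below are known. The factorization of a polynomial determinant into Chebyshev-type constants goes back to Zaharjuta \cite{Z75}, and the link between Gram determinants and Monge--Amp\`ere energy is developed by Berman and Boucksom \cite{BBo10}. Reduction to monomials was used by de Fernex, Ein and Musta\c t\u a \cite{dFEM04} for an algebraic relative of \eqref{eq:cap}. Slicing combined with P\'olya's inequality appears in \cite{ACKPZ09}.

Lemma~\ref{lem:toric} is a form of the logarithmic Minkowski inequality for unconditional sets, and its proof follows Saroglou \cite{S15}. Lemma~\ref{lem:bergman}, and its use for counting concentrated functions, are from the theory of local holomorphic Morse inequalities \cite{Be04}. The eigenvalue estimate in Section~\ref{sec:levels} is a version of one half of the asymptotics for Kolmogorov widths; see Bandtlow and Nivoche \cite{BN}. The proof of Lemma~\ref{lem:Moser} follows the level set method of Adams \cite{A88}. The passage from sublevel estimates to Moser's lemma is essentially that of \cite[Section~6]{DWWZ26}.

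What we contribute is the combination of these ideas through $\delta$. We do not know of an earlier statement of Proposition~\ref{prop:volume} for $n\ge2$, or of Theorem~\ref{thm:sublevel} with the prefactor $|B_R|$. This paper was written by an AI system.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
Lebesgue measure in any dimension is denoted by $|\cdot|$. For a $C^2$ function $u$ with complex Hessian $H=(u_{i\bar j})$ we have $(\ddc u)^n=2^nn!\det H\dV$.

Let $\R_+=(0,\infty)$. For $\theta,x\in\R_+^n$ put $\sigma(\theta)=\sum_j\theta_j$ and $\theta\cdot\log x=\sum_j\theta_j\log x_j$. The simplex $\Sigma=\{\theta\in\R^n_+:\sigma(\theta)<1\}$ satisfies $|B|=\pi^n|\Sigma|=\pi^n/n!$.

The ratio $G_k(K)/G_k(K')$ can be computed in any basis of the space $\mathcal P_k$ of polynomials of degree at most $k$. It is at most $1$ if $K\subset K'$. In particular $\delta\le0$.

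\subsection{Two classical inequalities}
P\'olya's theorem \cite{P28} says that a monic polynomial $q$ of degree $d\ge1$ in one variable satisfies
\[
 |\{|q|<r^d\}|\le\pi r^2\qquad(r>0).
\]
We recall the reason. Let $g=\frac1d\log|q|$ and $A(t)=|\{g<t\}|$. Outside finitely many $t$ we have $\int_{g=t}|\nabla g|=2\pi$. The Cauchy--Schwarz and isoperimetric inequalities then give $A'(t)=\int_{g=t}|\nabla g|^{-1}\ge2A(t)$. So $e^{-2t}A(t)$ increases to its limit $\pi$.

It follows that if $D\subset\C$ has area at least $\pi x$, then
\begin{equation}\label{eq:polya}
 \int_D|q|^2\dV\ge\int_0^{x^d}\bigl(\pi x-\pi y^{1/d}\bigr)\,dy=\frac{\pi x^{d+1}}{d+1}.
\end{equation}
The resulting bound is also true for $d=0$.

The Pr\'ekopa--Leindler inequality \cite[Theorem~7.1]{G02} concerns nonnegative integrable functions $f_0,f_1,f$ on $\R^n$ and $0<\eps<1$. If $f((1-\eps)\xi+\eps\eta)\ge f_0(\xi)^{1-\eps}f_1(\eta)^\eps$ for all $\xi,\eta$, then $\int f\ge(\int f_0)^{1-\eps}(\int f_1)^\eps$.

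Let $X,Y,W\subset\R_+^n$ be bounded Borel sets, and suppose that $W$ contains the point $(x_j^\eps y_j^{1-\eps})_{j=1}^n$ whenever $x\in X$ and $y\in Y$. Applying the inequality to $\xi\mapsto\mathbf 1_S(e^{\xi_1},\dots,e^{\xi_n})e^{\xi_1+\dots+\xi_n}$ for $S=Y,X,W$ gives
\begin{equation}\label{eq:PL}
 |W|\ge|X|^\eps|Y|^{1-\eps}.
\end{equation}

\subsection{Moser's lemma}
For completeness we include a proof of the lemma from \cite{M71}.

\begin{lemma}\label{lem:Moser}
Let $w$ be nondecreasing and locally absolutely continuous on $[0,\infty)$, with $w(0)=0$ and $\int_0^\infty(w')^{n+1}\le1$. Then
\[
 \int_0^\infty\exp\bigl(w(y)^{\frac{n+1}n}-y\bigr)\,dy\le2^{n+3}.
\]
\end{lemma}
\begin{proof}
Put $p=\frac{n+1}n$. H\"older's inequality gives $w(y)^p\le y$. Hence the integral equals $\int_0^\infty|I_\lambda|e^{-\lambda}\,d\lambda$, where $I_\lambda=\{y:y-w(y)^p\le\lambda\}$. It suffices to show that $|I_\lambda|\le2^{n+3}\lambda$.

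Let $b<c$ be points of $I_\lambda$ with $b\ge2^{n+1}\lambda$, and let $L=\int_b^\infty(w')^{n+1}$. Then
\[
 b-\lambda\le w(b)^p\le b(1-L)^{1/n}\le b(1-L/n),
\]
so $L/n\le\lambda/b$. Let $\omega=1$ on $(0,b)$ and $\omega=\frac12$ on $(b,c)$. By H\"older's inequality,
\begin{align*}
 c-\lambda\le w(c)^p
 &\le\left(\int_0^c\omega\right)\left(\int_0^c\omega^{-n}(w')^{n+1}\right)^{1/n}\\
 &\le\left(b+\frac{c-b}2\right)\left(1+\frac{2^n\lambda}b\right)
 \le b+2^n\lambda+\frac34(c-b).
\end{align*}
Thus $c-b\le4(2^n+1)\lambda$, and $|I_\lambda|\le2^{n+1}\lambda+4(2^n+1)\lambda\le2^{n+3}\lambda$.
\end{proof}

\section{Gram determinants and volume}\label{sec:volume}

\begin{proposition}\label{prop:volume}
Every nonempty open set $K\subset B$ satisfies $\log(|K|/|B|)\le\delta(K)$.
\end{proposition}

We first replace $K$ by a subset of $\R^n_+$, one variable at a time. Order the multi-indices lexicographically: $\mu\prec\nu$ if $\mu_j<\nu_j$ for the largest $j$ at which they differ. Call a polynomial \emph{$\nu$-monic} if it has the form $z^\nu+\sum_{\mu\prec\nu}c_\mu z^\mu$.

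\begin{lemma}\label{lem:slice}
There is a Borel set $P\subset(0,1)^n$ with $\pi^n|P|=|K|$ such that, for every $x\in P$, every $\nu$ and every $\nu$-monic polynomial $p$,
\[
 \int_K|p|^2\dV\ge\prod_{j=1}^n\frac{\pi x_j^{\nu_j+1}}{\nu_j+1}.
\]
\end{lemma}
\begin{proof}
Define $K_j\subset\C^j\times\R_+^{n-j}$ by descending induction, starting with $K_n=K$. To obtain $K_{j-1}$, replace each slice of $K_j$ in the variable $z_j$ by the interval $0<x_j<A/\pi$, where $A$ is the area of the slice. By Fubini's theorem, $K_{j-1}$ is a Borel set and $|K_j|=\pi|K_{j-1}|$. Take $P=K_0$.

Fix $x\in P$ and let
\[
 D_j=\{(z_1,\dots,z_j):(z_1,\dots,z_j,x_{j+1},\dots,x_n)\in K_j\}.
\]
Then $D_n=K$, and over each point of $D_{j-1}$ the slice of $D_j$ has area greater than $\pi x_j$. Put $p_n=p$, and let $p_{j-1}$ be the leading coefficient of $p_j$ as a polynomial in $z_j$. Since $p$ is $\nu$-monic, $p_j$ has degree $\nu_j$ in $z_j$, and $p_0=1$. Applying \eqref{eq:polya} on each slice gives
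\[
 \int_{D_j}|p_j|^2\ge\frac{\pi x_j^{\nu_j+1}}{\nu_j+1}\int_{D_{j-1}}|p_{j-1}|^2,
\]
where for $j=1$ the last integral is read as $1$. Chaining these $n$ inequalities proves the lemma.
\end{proof}

For $\theta\in\R_+^n$ set
\[
 h(\theta)=\sup_{x\in P}\theta\cdot\log x,\qquad
 h_0(\theta)=\sup_{x\in\Sigma}\theta\cdot\log x=\sum_j\theta_j\log\frac{\theta_j}{\sigma(\theta)}.
\]
Both functions are convex, hence continuous, and homogeneous of degree one. Both lie between $-C\sigma$ and $0$ for some constant $C$. The function $h_0$ extends continuously to the closed orthant.

\begin{lemma}\label{lem:toric}
We have $\displaystyle(n+1)\fint_\Sigma(h-h_0)\,d\theta\ge\log\frac{|P|}{|\Sigma|}$.
\end{lemma}
\begin{proof}
The function $g=(h-h_0)/\sigma$ is bounded and homogeneous of degree zero. Let $x\in P$, $y\in\Sigma$, $0<\eps<1$, and put $\theta_j=x_j^\eps y_j^{1-\eps}$. Then
\[
 h_0(\theta)+\sigma(\theta)\log\sigma(\theta)=\theta\cdot\log\theta
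 \le\eps h(\theta)+(1-\eps)h_0(\theta).
\]
So $\theta$ belongs to $W=\{\sigma\le e^{\eps g}\}$. Integration along rays gives $|W|=\int_\Sigma e^{n\eps g}\,d\theta$, and \eqref{eq:PL} becomes
\[
 \fint_\Sigma e^{n\eps g}\,d\theta\ge\left(\frac{|P|}{|\Sigma|}\right)^\eps.
\]
Differentiating at $\eps=0$ yields $n\fint_\Sigma g\ge\log(|P|/|\Sigma|)$. A second integration along rays gives $n\int_\Sigma g=(n+1)\int_\Sigma\sigma g$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
Orthogonalize the monomials of degree at most $k$ in $L^2(K)$, in the order $\prec$. This gives $\nu$-monic polynomials $p_\nu$ with $G_k(K)=\prod_{|\nu|\le k}\int_K|p_\nu|^2\dV$. With $\mathbf 1=(1,\dots,1)$, Lemma~\ref{lem:slice} implies
\[
 \log G_k(K)\ge\sum_{|\nu|\le k}h(\nu+\mathbf 1)-nN_k\log(k+1).
\]
On $B$ the monomials are orthogonal and $|z^\nu|^2\le e^{h_0(\nu)}$, so
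\[
 \log G_k(B)\le\sum_{|\nu|\le k}h_0(\nu)+N_k\log|B|.
\]
Divide by $kN_k$. By homogeneity, the two sums become Riemann sums of mesh $1/k$. Since $h$ and $h_0$ are continuous and bounded on bounded subsets of $\R^n_+$, these converge to $\fint_\Sigma h$ and $\fint_\Sigma h_0$. By Lemma~\ref{lem:toric},
\[
 \delta(K)\ge(n+1)\fint_\Sigma(h-h_0)\,d\theta\ge\log\frac{|P|}{|\Sigma|}=\log\frac{|K|}{|B|}.\qedhere
\]
\end{proof}

\section{Gram determinants of sublevel sets}\label{sec:levels}

Let $u$ be as in Theorem~\ref{thm:sublevel}. Monge--Amp\`ere masses are unchanged by translations and dilations, so we may assume that $B_R(a)=B$.

For $0<s<T$ the set $E_s$ is relatively compact in $\Omega$, so $m(s)<\infty$. Also $m(s)>0$. Indeed, for $0<\eps<T-s$ the minimum of $u-\eps|z|^2$ over $\overline{E_s}$ is attained in $E_s$, and $H\ge\eps I$ at that point.

\begin{lemma}\label{lem:bergman}
Let $L\subset E_s$ be compact and let $\eps>0$. There is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$, all $z\in L$ and all holomorphic $f$ on $E_s$,
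\[
 |f(z)|^2e^{-\lambda u(z)}\le(1+\eps)\frac{\lambda^n}{\pi^n}\det\bigl(H(z)+\eps I\bigr)
 \int_{E_s}|f|^2e^{-\lambda u}\dV.
\]
\end{lemma}
\begin{proof}
Let $A_z$ be the Hermitian form with matrix $H(z)+\eps I$. By Taylor's formula there is $r>0$, independent of $z\in L$, such that $B_r(z)\subset E_s$ and
\[
 u(z+\zeta)\le u(z)+\operatorname{Re}Q_z(\zeta)+A_z(\zeta)\qquad(|\zeta|<r),
\]
where $Q_z$ is a holomorphic polynomial with $Q_z(0)=0$. Apply the sub-mean value inequality to $|f(z+\zeta)e^{-\lambda Q_z(\zeta)/2}|^2$ on the circles $\{e^{i\varphi}\zeta\}$, along which $A_z$ is constant. This gives
\[
 \int_{E_s}|f|^2e^{-\lambda u}\dV\ge|f(z)|^2e^{-\lambda u(z)}\int_{|\zeta|<r}e^{-\lambda A_z(\zeta)}\dV.
\]
The ball $\{|\zeta|<r\}$ contains $\{A_z<\eps r^2\}$. After a linear change of variables, the last integral is therefore at least
\[
 \frac1{\lambda^n\det(H(z)+\eps I)}\int_{|\zeta|^2<\lambda\eps r^2}e^{-|\zeta|^2}\dV.
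\]
The Gaussian integral does not depend on $z$ and tends to $\pi^n$ as $\lambda\to\infty$.
\end{proof}

Fix $0<s<t<T$. For $\tau\ge0$, let $d(\tau)$ be the supremum of the dimensions of finite-dimensional spaces $\mathcal V$ of polynomials such that
\begin{equation}\label{eq:V}
 \int_{E_s}|f|^2\dV\le e^\tau\int_{E_t}|f|^2\dV\qquad\text{for all }f\in\mathcal V.
\end{equation}

\begin{lemma}\label{lem:count}
We have $\displaystyle\limsup_{\tau\to\infty}\frac{d(\tau)}{\tau^n}\le\frac{m(s)}{n!\,[2\pi(t-s)]^n}$.
\end{lemma}
\begin{proof}
Fix $0<\eps<(t-s)/2$, and put
\[
 L=\{u\le-s-\eps\},\qquad \lambda=\frac{\tau}{t-s-2\eps},\qquad
 \|f\|^2=\int_{E_s}|f|^2e^{-\lambda u}\dV.
\]
Let $\mathcal V$ satisfy \eqref{eq:V}. Every $f\in\mathcal V$ is concentrated on $L$, because
\[
 \int_{E_s\setminus L}|f|^2e^{-\lambda u}\dV
 \le e^{\lambda(s+\eps)+\tau}\int_{E_t}|f|^2\dV
 \le e^{\lambda(s+\eps-t)+\tau}\|f\|^2=e^{-\eps\lambda}\|f\|^2.
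\]
Choose a basis $(f_i)$ of $\mathcal V$ that is orthonormal for $\|\cdot\|$. Then $\sum_i|f_i(z)|^2$ is the maximum of $|f(z)|^2$ over unit vectors $f\in\mathcal V$. For $\lambda\ge\lambda_0$, Lemma~\ref{lem:bergman} gives
\[
 (1-e^{-\eps\lambda})\dim\mathcal V\le\int_L\sum_i|f_i|^2e^{-\lambda u}\dV
 \le(1+\eps)\frac{\lambda^n}{\pi^n}\int_{E_s}\det(H+\eps I)\dV.
\]
Take the supremum over $\mathcal V$, divide by $\tau^n$, and let first $\tau\to\infty$ and then $\eps\to0$. Since $H$ is bounded on $E_s$, the last integral tends to $m(s)/(2^nn!)$.
\end{proof}

\begin{proposition}\label{prop:levels}
For $0<s<t<T$,
\[
 \delta(E_t)\le\delta(E_s)-2\pi n(t-s)\,m(s)^{-1/n}.
\]
\end{proposition}
\begin{proof}
Let $0<\gamma<2\pi(t-s)(n!/m(s))^{1/n}$. By Lemma~\ref{lem:count} and the monotonicity of $d$, there is a constant $C$ such that $\gamma\,d(\tau)^{1/n}\le\tau+C$ for all $\tau\ge0$.

Choose a basis $f_1,\dots,f_{N_k}$ of $\mathcal P_k$ that is orthonormal in $L^2(E_s)$ and orthogonal in $L^2(E_t)$. Write $\int_{E_t}|f_j|^2\dV=e^{-\tau_j}$, ordered so that $0\le\tau_1\le\tau_2\le\cdots$. The span of $f_1,\dots,f_j$ satisfies \eqref{eq:V} with $\tau=\tau_j$. Hence $j\le d(\tau_j)$, and so $\tau_j\ge\gamma j^{1/n}-C$. Summing over $j$,
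\[
 \log\frac{G_k(E_s)}{G_k(E_t)}=\sum_{j=1}^{N_k}\tau_j\ge\frac{n\gamma}{n+1}N_k^{1+\frac1n}-CN_k.
\]
Here $C$ is independent of $k$, and $N_k\ge k^n/n!$. It follows from \eqref{eq:delta} that
\[
 \delta(E_t)\le\delta(E_s)-n\gamma\,(n!)^{-1/n}.
\]
Now let $\gamma$ increase to $2\pi(t-s)(n!/m(s))^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublevel}]
Put $s_i=it/l$ for $1\le i\le l$. Apply Proposition~\ref{prop:volume} to $E_t$, and Proposition~\ref{prop:levels} to each pair $s_i<s_{i+1}$. Since $\delta(E_{s_1})\le0$,
\[
 \log\frac{|E_t|}{|B|}\le\delta(E_t)\le-2\pi n\,\frac tl\sum_{i=1}^{l-1}m(s_i)^{-1/n}.
\]
The function $m^{-1/n}$ is monotone and bounded on $(0,t]$, so letting $l\to\infty$ gives \eqref{eq:sublevel}.
\end{proof}

\section{The exponential Moser--Trudinger inequality}\label{sec:MT}

\subsection{Reduction to one dimension}
Let $u$ be as in Theorem~\ref{thm:sublevel}, with $\E(u)<\infty$. The function
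\[
 Y(t)=2\pi n\int_0^tm(s)^{-1/n}\,ds,\qquad0\le t<T,
\]
is continuous, strictly increasing and convex. Let $w$ be its inverse, continued by the constant $T$ if $Y$ is bounded. Then $w$ is continuous, nondecreasing and concave on $[0,\infty)$, with $w(0)=0$. The substitution $y=Y(t)$ gives
\begin{equation}\label{eq:w-energy}
 \int_0^\infty(w')^{n+1}\,dy=\int_0^T\frac{dt}{Y'(t)^n}
 =\frac1{(2\pi n)^n}\int_0^Tm(t)\,dt=\frac{\E(u)}{\alpha_n^n}.
\end{equation}
The last step uses $\int_0^Tm=\int_\Omega(-u)(\ddc u)^n$, which is Fubini's theorem.

Let $F\ge0$ be increasing and $C^1$ on $[0,\infty)$. By Theorem~\ref{thm:sublevel},
\[
 |E_t|\le|B_R|e^{-Y(t)}=|B_R|\int_{\{w>t\}}e^{-y}\,dy\qquad(0<t<T).
\]
Integrating against $F'(t)\,dt$ and using $|\Omega|\le|B_R|$, we obtain
\begin{equation}\label{eq:compare}
 \int_\Omega F(-u)\dV\le|B_R|\int_0^\infty F(w(y))\,e^{-y}\,dy.
\end{equation}

\subsection{The inequality and its sharpness}
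\begin{proof}[Proof of Theorem~\ref{thm:MT}]
Multiply $u$ by a positive constant so that $\E(u)=\alpha_n^n$. The integrand in \eqref{eq:MT} is then $F(-u)$ with $F(t)=\exp(t^{(n+1)/n})$, and $\int_0^\infty(w')^{n+1}=1$ by \eqref{eq:w-energy}. Inequality \eqref{eq:MT} follows from \eqref{eq:compare} and Lemma~\ref{lem:Moser}.

For sharpness, assume that $0\in\Omega$. Take a defining function $\rho$ that is smooth and strictly plurisubharmonic on $\overline\Omega$, and take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. For $0<\eps<1$ set
\[
 \ell_\eps=\tfrac12\log(|z|^2+\eps^2),\qquad
 u_\eps=\chi\ell_\eps+A\rho,\qquad \Lambda=\log(1/\eps).
\]
Away from the origin $\ell_\eps$ is bounded in $C^2$, uniformly in $\eps$. So for a fixed large $A$ all the $u_\eps$ belong to $\mathcal H_0(\Omega)$, and $u_\eps-\ell_\eps$ is uniformly bounded in $C^2(\overline\Omega)$. The Hessian of $\ell_\eps$ is $O(|z|^{-2})$. Hence, with $C$ independent of $\eps$,
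\[
 (\ddc u_\eps)^n\le(\ddc\ell_\eps)^n+C|z|^{2-2n}\dV,\qquad
 0\le-u_\eps\le C+\min\{\Lambda,-\log|z|\}.
\]
The measure $(\ddc\ell_\eps)^n=n!\,\eps^2(|z|^2+\eps^2)^{-n-1}dV$ has total mass $\pi^n$ on $\C^n$. Therefore $(n+1)\E(u_\eps)\le\pi^n\Lambda+O(1)$.

On $B_\eps(0)$, which has volume $|B|e^{-2n\Lambda}$, we have $-u_\eps\ge\Lambda-O(1)$. With $\alpha$ in place of $\alpha_n$, the integral in \eqref{eq:MT} is thus at least
\[
 \exp\left[2n\left(\frac\alpha{\alpha_n}-1\right)\Lambda-O(1)\right].
\]
For $\alpha>\alpha_n$ this tends to infinity as $\eps\to0$.
\end{proof}

\section{Logarithmic and volume--capacity inequalities}\label{sec:cor}

Pluripotential theory enters only here, to pass to nonsmooth functions. On a bounded hyperconvex domain, every negative plurisubharmonic function $u$ is the decreasing limit of plurisubharmonic functions $u_j\in C^\infty(\Omega)$ of finite mass that tend to zero at $\partial\Omega$ \cite{C09}. If $u\in\E^1$, then $\E(u_j)\le\E(u)$. If $u\in\mathcal F$, then the mass of $u_j$ is at most that of $u$ \cite{C98,C04}.

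\begin{proof}[Proof of Corollary~\ref{cor:main}]
By monotone convergence, it suffices to prove the two estimates on $u$ when $u$ is as in Theorem~\ref{thm:sublevel}. The first inequality in \eqref{eq:cap} then follows from $m\le M$.

For the second, we may assume $\Capa(K,\Omega)>0$, since otherwise $|K|=0$. The regularized relative extremal function of $K$ lies in $\mathcal F(\Omega)$, has mass $\Capa(K,\Omega)$, and equals $-1$ almost everywhere on $K$ \cite{BT82}. Apply the first inequality to it and let $t\uparrow1$.

By \eqref{eq:w-energy} and \eqref{eq:compare} with $F(t)=e^t$, inequality \eqref{eq:log} reduces to
\begin{equation}\label{eq:CC}
 \log Z\le c_n\int_0^\infty(w')^{n+1}\,dy+\sum_{j=1}^n\frac1j,\qquad
 Z=\int_0^\infty e^{w-y}\,dy,\quad c_n=\frac{n^n}{(n+1)^{n+1}}.
\end{equation}
This one-dimensional inequality is due to Carleson and Chang \cite{CC86}, and can be checked as follows. Put
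\[
 \varrho=\frac{e^{w-y}}Z,\qquad \Phi(y)=\int_y^\infty\varrho,\qquad
 \psi=\Phi\bigl(1-\Phi^{1/n}\bigr).
\]
Since $w$ is bounded, $\varrho$ and $\Phi$ are comparable to $e^{-y}$. Integrating the identity $\log Z=w-y-\log\varrho$ against $\varrho$ gives
\[
 \log Z=\int_0^\infty\bigl(w'\Phi-\Phi-\varrho\log\varrho\bigr)\,dy.
\]
Young's inequality gives $w'\Phi-\Phi\le c_n(w')^{n+1}-\psi$. The inequality $\log x\le x-1$ gives $-\psi-\varrho\log\varrho\le-\varrho(1+\log\psi)$. Finally, substituting $x=\Phi(y)$,
\[
 -\int_0^\infty\varrho\,(1+\log\psi)\,dy=-\int_0^1\log\bigl(1-x^{1/n}\bigr)\,dx=\sum_{j=1}^n\frac1j.
\]
This proves \eqref{eq:CC}.
\end{proof}

\end{document}
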